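\documentclass{amsart}
\usepackage{amssymb}

\title{Exponentials of Quantum Collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Wstar}{\mathbf{W}^*}
\newcommand{\stensor}{\mathbin{\overline{\otimes}}}
\newcommand{\ctensor}{\mathbin{\tilde{\otimes}}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\o}{{}^\circ}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\renewcommand{\H}{\mathcal H}
\newcommand{\K}{\mathcal K}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
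\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\renewcommand{\S}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\begin{abstract}
Kornell showed that the spatial tensor product with a fixed $W^*$-algebra has a left adjoint, the free exponential. We find all functors with this property. An endofunctor of the category of $W^*$-algebras has a left adjoint iff it preserves small limits, iff it has the form $\R \mapsto (\R \stensor \N_+) \oplus (\R \stensor \N_-)\op$. We prove this over an arbitrary base algebra, and deduce that the spatial tensor product is the only closed monoidal structure on the opposite category. We also show that if $\N \not\cong \CC$, then every unital normal completely positive map $\M \to \N$ arises from a \emph{pure} normal state on the free exponential $\M^{\ast \N}$.
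\end{abstract}
\maketitle

\section{Introduction}

Let $\Wstar$ be the category of $W^*$-algebras and unital normal $*$-homomorphisms. Kornell \cite{Kornell} regards its opposite $\o\Wstar$ as a category of set-like objects, called collections, and asks for a collection of all functions from one collection to another. Such an exponential depends on a notion of product, and he tries three. The free product and the categorical tensor product fail, but the spatial tensor product succeeds: for all $\M$ and $\N$ there are a \emph{free exponential} $\M^{\ast \N}$ and a morphism $\varepsilon \colon \M \to \M^{\ast \N} \stensor \N$ such that $\rho \mapsto (\rho \stensor 1) \circ \varepsilon$ is a bijection
\[
\Hom(\M^{\ast \N}, \R) \cong \Hom(\M, \R \stensor \N)
\]
for every $\R$ \cite[Theorem 1.1]{Kornell}. He also shows that each unital normal completely positive map $\M \to \N$ equals $(\mu \stensor 1) \circ \varepsilon$ for some normal state $\mu$ on $\M^{\ast \N}$ \cite[Theorem 1.2]{Kornell}.

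We sharpen both theorems. The first says that one particular kind of functor has a left adjoint, and we determine exactly which functors do. We write $\R\op$ for the algebra $\R$ with its multiplication reversed.

\begin{theorem}\label{Introduction.A}
For a functor $F \colon \Wstar \to \Wstar$, the following are equivalent:
\begin{enumerate}
\item $F$ has a left adjoint.
\item $F$ preserves small limits.
\item There are $W^*$-algebras $\N_+$ and $\N_-$ and a natural isomorphism
\[
F(\R) \cong (\R \stensor \N_+) \oplus (\R \stensor \N_-)\op.
\]
\end{enumerate}
In this case $\N_+$ and $\N_-$ are unique up to isomorphism, and the left adjoint is $\M \mapsto \M^{\ast \N_+} \ast (\M\op)^{\ast \N_-}$.
\end{theorem}

Nothing is assumed about $F$ beyond functoriality. In particular, no linearity or continuity is assumed, and the tensor products in (3) have to be recovered from limits alone.

A collection may also be considered together with a function to a base collection $\o\A$. This leads to the category $\Wstar_\A$ of $W^*$-algebras equipped with a morphism from $\A$. There the spatial tensor product is replaced by Sauvageot's fiber product, which we denote by $\stensor_\A$ and review in Section \ref{Fiber}. Theorem \ref{Introduction.A} is the case $\A = \CC$ of the following:

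\begin{theorem}\label{Introduction.B}
Let $\A$ be a $W^*$-algebra. A functor $F \colon \Wstar_\A \to \Wstar$ has a left adjoint iff it preserves small limits, iff
\[
F(\R) \cong (\R \stensor_\A \N_+) \oplus (\R \stensor_\A \N_-)\op
\]
naturally in $\R$, for some objects $\N_+$ and $\N_-$ of $\Wstar_{\A\op}$. The category of these functors and their natural transformations is thereby equivalent to $\Wstar_{\A\op} \times \Wstar_{\A\op}$.
\end{theorem}

It follows that no fourth notion of product could have succeeded.

\begin{theorem}\label{Introduction.C}
Let $\boxtimes$ be a monoidal structure on $\Wstar$ such that $- \boxtimes \N$ has a left adjoint for each $\N$. Then its unit is isomorphic to $\CC$, and there is a unique natural isomorphism $\R \boxtimes \N \cong \R \stensor \N$. This isomorphism respects the associators, the unitors, and any braiding.
\end{theorem}

One may ask whether finite limits are enough in Theorem \ref{Introduction.A}. This turns out to be equivalent to Ulam's measure problem. Recall that a real-valued measurable cardinal exists iff some set carries a countably additive probability measure that is defined on all subsets and vanishes on singletons.

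\begin{theorem}\label{Introduction.D}
Every functor $\Wstar \to \Wstar$ that preserves finite limits has a left adjoint iff there is no real-valued measurable cardinal.
\end{theorem}

Kornell reads his second theorem as saying that every quantum operation is performed by choosing a function at random and then applying it. We show that the choice never requires a mixed state, apart from one trivial exception.

\begin{theorem}\label{Introduction.E}
Let $\M$ and $\N$ be $W^*$-algebras with $\N \not\cong \CC$. For each unital normal completely positive map $\psi \colon \M \to \N$, there is a pure normal state $\mu$ on $\M^{\ast \N}$ such that $\psi = (\mu \stensor 1) \circ \varepsilon$.
\end{theorem}

The exception is necessary, because $\M^{\ast \CC} = \M$, and then $\mu = \psi$. In all other cases, every quantum operation comes from a vector state on a single type I factor summand of $\M^{\ast \N}$.

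The closest predecessor of this paper is \cite{Kornell}. Its first theorem is in essence the implication (3) $\Rightarrow$ (1) of Theorem \ref{Introduction.A}, and we use its method to construct left adjoints over a base. That theorem was reproved by Westerbaan \cite{Westerbaan}, and applied to the quantum lambda calculus by Cho and Westerbaan \cite{ChoWesterbaan}. Sheu and Timmermann \cite{SheuTimmermann} study a $C^*$-algebraic counterpart. Chirvasitu and Ko \cite{ChirvasituKo} show that $\Wstar$ is not locally presentable, so the adjoint functor theorems for such categories are unavailable. We are not aware of an earlier classification of the right adjoint functors on $\Wstar$.

Our statements have models in other categories. Theorem \ref{Introduction.B} is analogous to the Eilenberg--Watts theorem \cite{Watts}, and to Rieffel's version of it for normal linear functors between categories of representations \cite{Rieffel}. The shape of the answer, opposite algebra included, parallels the description of representable functors on associative rings by Bergman and Hausknecht \cite{BergmanHausknecht}. Foltz, Lair and Kelly \cite{FoltzLairKelly} found algebraic categories with few closed structures. Theorem \ref{Introduction.D} is modeled on Blass's theorem about exact endofunctors of the category of sets \cite{Blass}. As for method, the passage from maps of projections to Jordan homomorphisms goes back to Dye \cite{Dye}, and Heunen and Reyes \cite{HeunenReyes} use the action of symmetries on projections to recover multiplication.

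Section \ref{Background} fixes notation and states the results that we cite. Section \ref{Left} shows that a functor that preserves finite limits carries a natural Jordan homomorphism, and that it preserves inner automorphisms. Section \ref{Fiber} constructs fiber products and their left adjoints. Section \ref{Classification} proves Theorems \ref{Introduction.A} and \ref{Introduction.B}. Sections \ref{Closed}, \ref{Measure} and \ref{Pure} prove Theorems \ref{Introduction.C}, \ref{Introduction.D} and \ref{Introduction.E}, respectively. The central step is Lemma \ref{Left.C}. Section \ref{Pure} can be read on its own.

\section{Background: Operator Algebras over a Base}\label{Background}

A \emph{morphism} is a unital normal $*$-homomorphism, and representations and states are normal. The zero algebra is allowed; it is the terminal object. A functor is \emph{left exact} if it preserves finite limits.

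We fix a $W^*$-algebra $\A$ until the end of Section \ref{Classification}. An object of $\Wstar_\A$ is a $W^*$-algebra $\R$ with a morphism $\iota \colon \A \to \R$, and morphisms between objects are required to commute with $\iota$. Products in $\Wstar_\A$ are $\ell^\infty$-direct sums, and equalizers are the evident subalgebras, so all small limits exist. A \emph{subobject} of $\R$ is a $W^*$-subalgebra that contains $\iota(\A)$. We write
\[
\R^c = \iota(\A)' \cap \R.
\]
If $p \in \R^c$ is a projection, then the corner $\R_p = p \R p$ is an object via $a \mapsto \iota(a)p$. If $\L$ is a nonzero Hilbert space, then $\R \stensor \B(\L)$ is an object that contains $\R$ as a subobject, and $(\R \stensor \B(\L))^c = \R^c \stensor \B(\L)$. Matrix units are denoted by $e_{ij}$. The reader who is interested only in $\A = \CC$ may take $\R^c = \R$ throughout.

A \emph{Jordan homomorphism} is a bounded unital $*$-preserving linear map $J$ such that $J(x^2) = J(x)^2$ for all self-adjoint $x$. We rely on two theorems about such maps.

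\begin{theorem}[Bunce and Wright {\cite[Theorem A]{BunceWright}}]\label{Background.A}
Let $\M$ be a $W^*$-algebra with no direct summand of type $\mathrm I_2$. Each bounded function from the projections of $\M$ to a Banach space that is additive on orthogonal pairs extends uniquely to a bounded linear map on $\M$.
\end{theorem}

\begin{theorem}[St{\o}rmer {\cite[Theorem 3.3]{Stormer}}]\label{Background.B}
Let $J \colon \M \to \N$ be a Jordan homomorphism of $W^*$-algebras. The center of the $W^*$-algebra generated by $J(\M)$ contains a projection $z$ such that $zJ$ is multiplicative and $(1-z)J$ is antimultiplicative.
\end{theorem}

We also use two textbook facts. First, a positive linear map is normal if it is completely additive on projections \cite[Corollary III.3.11]{Takesaki}. Second, if $\M \subseteq \B(\K)$ is a von Neumann algebra, then each representation of $\M$ is unitarily equivalent to one of the form $m \mapsto (m \otimes 1)p$ on $p(\K \otimes \L)$, with $p$ a projection in $\M' \stensor \B(\L)$ \cite[Theorem IV.5.5]{Takesaki}. We call this a \emph{reduced amplification}.

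\section{Left Exact Functors}\label{Left}

In this section, $F \colon \Wstar_\A \to \Wstar$ is a left exact functor. We identify $F(\R \oplus \S)$ with $F(\R) \oplus F(\S)$, and we note that $F(0) = 0$. A morphism is injective iff the two projections of its kernel pair coincide, so $F$ preserves injectivity. Hence, for a subobject $\R \subseteq \S$, we may regard $F(\R)$ as a subalgebra of $F(\S)$.

For a unitary $u \in \R^c$, let $\alpha_u = F(\Ad u)$, an automorphism of $F(\R)$. If $p \in \R^c$ is a projection, then $\R_p \oplus \R_{1-p}$ is the equalizer of $\Ad(2p-1)$ and the identity. Therefore
\begin{equation}\label{fixed}
F(\R_p) \oplus F(\R_{1-p}) = \{x \in F(\R) \mid \alpha_{2p-1}(x) = x\}.
\end{equation}
We define $\hat p \in F(\R)$ to be the unit of the summand $F(\R_p)$.

\begin{lemma}\label{Left.A}
The assignment $p \mapsto \hat p$ has the following properties:
\begin{enumerate}
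\item For each morphism $\pi$, we have $F(\pi)(\hat p) = \widehat{\pi(p)}$. Each natural transformation between left exact functors takes $\hat p$ to $\hat p$.
\item We have $\hat 1 = 1$, and $\widehat{p+q} = \hat p + \hat q$ whenever $pq = 0$.
\item If $p \in \S^c$ commutes with a subobject $\R \subseteq \S$, then $\hat p$ commutes with $F(\R)$. If moreover $r \mapsto pr$ is an isomorphism $\R \to \S_p$, then $F(\S_p) = \hat p F(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A morphism $\pi \colon \R \to \S$ restricts to the direct sum of two morphisms $\R_p \to \S_{\pi(p)}$ and $\R_{1-p} \to \S_{1-\pi(p)}$. The component of a natural transformation at $\R_p \oplus \R_{1-p}$ is likewise a direct sum. This proves (1).

Since $F(0) = 0$, we have $\hat 0 = 0$ and $\hat 1 = 1$. By (1), additivity may be checked in the subobject $\R_p \oplus \R_q \oplus \R_{1-p-q}$, one summand at a time. In each summand $p$ and $q$ are $0$ or $1$, so (2) follows.

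In (3), we have $F(\R) \subseteq F(\S_p) \oplus F(\S_{1-p})$, where $\hat p$ is central. The map $x \mapsto \hat p x$ from $F(\R)$ to $F(\S_p)$ is the image under $F$ of $r \mapsto pr$.
\end{proof}

\begin{lemma}\label{Left.B}
For each object $\R$, there is a unique Jordan homomorphism $J = J_\R \colon \R^c \to F(\R)$ such that $J(p) = \hat p$ for all projections $p$. It satisfies $F(\pi)(J(x)) = J(\pi(x))$ for each morphism $\pi$, and natural transformations between left exact functors take $J(x)$ to $J(x)$.
\end{lemma}

\begin{proof}
Let $\S = \R \otimes M_3(\CC)$. The algebra $\S^c = \R^c \otimes M_3(\CC)$ has no summand of type $\mathrm I_2$, so by Theorem \ref{Background.A}, $p \mapsto \hat p$ extends to a bounded linear map $\S^c \to F(\S)$. This map takes orthogonal projections to orthogonal projections. It therefore preserves self-adjointness and squares on self-adjoint elements of finite spectrum, and by continuity it is a Jordan homomorphism. It maps the projections of $\R^c$ into $F(\R)$, and their span is norm dense in $\R^c$. Thus it restricts to the desired map $J_\R$. The remaining claims hold on projections by Lemma \ref{Left.A}(1), and hence in general.
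\end{proof}

A priori, $F(\R \otimes M_3(\CC))$ could be much larger than $F(\R) \otimes M_3(\CC)$. We rule this out with the Klein four-group, each of whose characters has a nontrivial kernel.

\begin{lemma}\label{Left.C}
Let $\S = \R \otimes M_3(\CC)$, and regard $M_3(\CC)$ as a subalgebra of $\S^c$. Then $F(\S)$ is generated by $F(\R)$ and $J(M_3(\CC))$, which commute with each other. The element
\begin{equation}\label{z}
z_\R = \sum_{i \in \ZZ/3} J(e_{ii}) J(e_{i,i+1}) J(e_{i+1,i})
\end{equation}
is a central projection of $F(\R)$, the map $z_\R J_\R$ is multiplicative, and the map $(1 - z_\R) J_\R$ is antimultiplicative.
\end{lemma}

\begin{proof}
Apply Theorem \ref{Background.B} to $J = J_\S$ to obtain a projection $z$. Multiplying the $i$-th term of \eqref{z} by $z$ gives $zJ(e_{ii})$. Multiplying it by $1-z$ gives $(1-z)J(e_{i+1,i}e_{i,i+1}e_{ii}) = 0$. Hence $z = z_\R$. The elements
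\[
f_{ij} = zJ(e_{ij}) + (1-z)J(e_{ji})
\]
are matrix units in $F(\S)$, with $f_{ii} = \hat e_{ii}$ and $\sum_i f_{ii} = 1$. Let $\Q$ be their relative commutant, so that $F(\S)$ is generated by $\Q$ and the $f_{ij}$. By Lemma \ref{Left.A}(3), $F(\R)$ commutes with $J(M_3(\CC))$. By \eqref{z}, it then commutes with $z$ and with each $f_{ij}$. So $F(\R) \subseteq \Q$, and we claim that equality holds.

The symmetries $s_k = 2e_{kk} - 1$, for $k = 1,2,3$, commute and satisfy $s_1s_2s_3 = 1$. By Lemma \ref{Left.B}, $\alpha_{s_k}$ fixes each $J(e_{ii})$, and it multiplies $J(e_{ij})$ and $J(e_{ji})$ by the same sign. It therefore fixes $z$, multiplies each $f_{ij}$ by a sign, and preserves $\Q$. Thus $\Q$ is spanned by joint eigenvectors of the three commuting involutions $\alpha_{s_k}$. Let $q$ be such an eigenvector. Its three eigenvalues have product $1$, so they are not all $-1$, and $\alpha_{s_k}(q) = q$ for some $k$. By \eqref{fixed} and Lemma \ref{Left.A}(3),
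\[
f_{kk} q \in F(\S_{e_{kk}}) = f_{kk} F(\R).
\]
Choose $x \in F(\R)$ with $f_{kk}q = f_{kk}x$. Since $q - x \in \Q$, we have
\[
q - x = \sum_j f_{jk} f_{kk}(q - x) f_{kj} = 0.
\]
This proves that $\Q = F(\R)$, and hence the first claim.

Finally, $z$ commutes with each $f_{ij}$, so $z \in \Q = F(\R)$, and we have seen that $z$ commutes with $F(\R)$. The last claims follow by restricting $J_\S$ to $\R^c$.
\end{proof}

\begin{definition}
A left exact functor is \emph{even} if $J_\R$ is multiplicative for every $\R$.
\end{definition}

We write $F\op$ for the functor $\R \mapsto F(\R)\op$.

\begin{proposition}\label{Left.E}
The assignment $(F_+, F_-) \mapsto F_+ \oplus F_-\op$ is an equivalence from the category of pairs of even functors to the category of left exact functors.
\end{proposition}

\begin{proof}
Let $F$ be left exact. By \eqref{z} and Lemma \ref{Left.B}, we have $F(\pi)(z_\R) = z_\S$ for each morphism $\pi \colon \R \to \S$. Hence $F_+(\R) = z_\R F(\R)$ and $F_-(\R) = ((1 - z_\R)F(\R))\op$ are functors. A direct sum of two cones is limiting iff both cones are, so $F_+$ and $F_-$ are left exact. Their Jordan homomorphisms are $z_\R J_\R$ and $(1 - z_\R)J_\R$, so they are even.

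Conversely, if $F = F_+ \oplus F_-\op$ with $F_+$ and $F_-$ even, then \eqref{z} gives $z_\R = (1,0)$. Natural transformations preserve $J$, and therefore $z_\R$. So each natural transformation between two such sums is the direct sum of two natural transformations.
\end{proof}

\begin{lemma}\label{Left.F}
Let $F$ be even. Then $\alpha_u = \Ad J(u)$ for each unitary $u \in \R^c$. For each projection $p \in \R^c$, we have $F(\R_p) = \hat p F(\R) \hat p$, and $J_{\R_p}$ is a restriction of $J_\R$.
\end{lemma}

\begin{proof}
Let $\S = \R \otimes M_3(\CC)$ and $s = e_{12} + e_{21} + e_{33}$. The automorphisms $\alpha_s$ and $\Ad J(s)$ of $F(\S)$ both fix $F(\R)$ pointwise, and they agree on $J(M_3(\CC))$. By Lemma \ref{Left.C}, they are equal. For $v = \diag(u,1,1) \in \S^c$, it follows that
\[
\alpha_{vsv^*} = \alpha_v \circ \Ad J(s) \circ \alpha_v^{-1} = \Ad \alpha_v(J(s)) = \Ad J(vsv^*).
\]
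Hence $\alpha_d = \Ad J(d)$ for $d = vsv^*s = \diag(u,u^*,1)$. Restrict this equation to $F(\R \oplus \R \oplus \R) \subseteq F(\S)$, and project onto the first summand. The result is $\alpha_u = \Ad J(u)$.

In particular, each $x \in \hat p F(\R) \hat p$ is fixed by $\alpha_{2p-1} = \Ad(2\hat p - 1)$, so $x \in F(\R_p)$ by \eqref{fixed}. The last claim follows from Lemma \ref{Left.B}, applied to the inclusion of $\R_p \oplus \R_{1-p}$ in $\R$ and to its projection onto $\R_p$.
\end{proof}

\section{Fiber Products}\label{Fiber}

We now describe the functors that appear in Theorem \ref{Introduction.B}. Represent $\A$ in standard form on a Hilbert space $\K$, and identify $\A\op$ with the commutant $\A'$. Then $\B(\K)$ is an object of $\Wstar_\A$, with $\B(\K)^c = \A'$.

Let $\theta \colon \A' \to \N$ be a morphism. Any faithful representation of $\N$ restricts along $\theta$ to a reduced amplification of $\A'$. So we may assume that $\N$ acts on $e(\K \otimes \L)$ for a projection $e \in \A \stensor \B(\L)$, and that $\theta(y) = (y \otimes 1)e$. The commutant $\D$ of $\N$ on this space commutes with $\theta(\A')$, so
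\[
e \in \D \subseteq e(\A \stensor \B(\L))e.
\]

\begin{definition}
Let $\R$ be an object of $\Wstar_\A$, and let $\tilde\iota = \iota \stensor 1 \colon \A \stensor \B(\L) \to \R \stensor \B(\L)$. The \emph{fiber product} of $\R$ and $\N$ is the $W^*$-algebra
\[
\R \stensor_\A \N = \{x \in \R \stensor \B(\L) \mid x = \tilde\iota(e)\,x\,\tilde\iota(e), \text{ and } x \text{ commutes with } \tilde\iota(\D)\},
\]
whose unit is $\tilde\iota(e)$. It is a functor of $\R$, with $\pi$ acting by the restriction of $\pi \stensor 1$.
\end{definition}

This is the fiber product of Sauvageot \cite{Sauvageot}, written in coordinates; we use only the definition above. Its independence of the choices made will follow from Proposition \ref{Classification.D}. If $\A = \CC$, then the commutation theorem gives $\R \stensor_\CC \N = \R \stensor \N$.

\begin{definition}
A left exact functor is \emph{normal} if $J_\R$ is normal for every $\R$.
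\end{definition}

\begin{lemma}\label{Fiber.C}
The functor $T = - \stensor_\A \N$ preserves small limits, and it is even and normal. Furthermore, $T(\B(\K)) = \N$ and $J_{\B(\K)} = \theta$.
\end{lemma}

\begin{proof}
The elements of $\R \stensor \B(\L)$ are the bounded matrices with entries in $\R$, and $\pi \stensor 1$ acts entrywise. So $- \stensor \B(\L)$ preserves small products and equalizers. The equations that define $T$ hold over a direct sum iff they hold over each summand, and they hold over a subobject iff they hold over the ambient object. So $T$ preserves these limits too.

The unit of $T(\R_p)$ is $(p \otimes 1)\tilde\iota(e)$. Hence $J(y) = (y \otimes 1)\tilde\iota(e)$ for all $y \in \R^c$, and this map is multiplicative and normal. For $\R = \B(\K)$, the definition gives $T(\R) = \D' = \N$ and $J = \theta$.
\end{proof}

The next proof is Kornell's cardinality argument.

\begin{proposition}\label{Fiber.D}
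Each functor of the form $F(\R) = (\R \stensor_\A \N_+) \oplus (\R \stensor_\A \N_-)\op$ has a left adjoint.
\end{proposition}

\begin{proof}
The category $\Wstar_\A$ is locally small and complete, and $F$ preserves small limits. By Freyd's adjoint functor theorem \cite[Theorem V.6.2]{MacLane}, it is enough to find a solution set for each $W^*$-algebra $\M$. Given $\pi \colon \M \to F(\R)$, let $\R_0 \subseteq \R$ be generated by $\iota(\A)$ and by the matrix entries of both components of all the elements $\pi(m)$. Then $\pi(\M) \subseteq F(\R_0)$. The number of generators of $\R_0$ is bounded by a cardinal $\kappa$ that does not depend on $\R$ or $\pi$. By \cite[Lemma 5.4]{Kornell}, $\R_0$ then has a faithful representation of dimension at most $2^{\aleph_0 \cdot \kappa}$. So the morphisms $\M \to F(\R_0)$ that arise in this way form a set, up to isomorphism.
\end{proof}

\section{The Classification of Right Adjoints}\label{Classification}

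We show that a normal even functor is determined by its value at $\B(\K)$, together with the morphism $J$ from $\A'$. We begin with a criterion for normality. For a set $X$, let $\ell^\infty(X,\A)$ be the direct sum of copies of $\A$ indexed by $X$, and let $e_x$ be the unit of the summand indexed by $x$.

\begin{lemma}\label{Classification.A}
Let $F$ be left exact. If $\sum_x \hat e_x = 1$ in $F(\ell^\infty(X,\A))$ for every set $X$, then $F$ is normal. In particular, $F$ is normal if it preserves small limits.
\end{lemma}

\begin{proof}
Let $\{p_x\}_{x \in X}$ be orthogonal projections in $\R^c$ with sum $1$. Then $(a_x) \mapsto \sum_x \iota(a_x)p_x$ is a morphism $\ell^\infty(X,\A) \to \R$ that takes $e_x$ to $p_x$. Its image under $F$ is normal, so $\sum_x \hat p_x = 1$. Hence the positive map $J_\R$ is completely additive on projections, and is normal. If $F$ preserves small products, then by Lemma \ref{Left.A}(1), the $\hat e_x$ are the units of the summands of $\ell^\infty(X, F(\A))$, so they sum to $1$.
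\end{proof}

\begin{lemma}\label{Classification.B}
Let $F$ be normal and even, and let $\L \neq 0$. Then $x \otimes y \mapsto x J(1 \otimes y)$ defines an isomorphism $F(\R) \stensor \B(\L) \to F(\R \stensor \B(\L))$. It identifies $J_\R \stensor 1$ with $J_{\R \stensor \B(\L)}$.
\end{lemma}

\begin{proof}
Let $\S = \R \stensor \B(\L)$. The map $y \mapsto J(1 \otimes y)$ is a morphism $\B(\L) \to F(\S)$, so $F(\S) = \Q \stensor \B(\L)$, where $\Q$ is the relative commutant of its image. Let $p \in \B(\L)$ be a minimal projection. Lemmas \ref{Left.A}(3) and \ref{Left.F} show that $F(\R) \subseteq \Q$, and that
\[
\hat p \Q = \hat p F(\S) \hat p = F(\S_p) = \hat p F(\R).
\]
Multiplication by $\hat p$ is injective on $\Q$, so $\Q = F(\R)$. The maps $J_\R \stensor 1$ and $J_\S$ are morphisms that agree on $\R^c$ and on $\B(\L)$, so they are equal.
\end{proof}

\begin{lemma}\label{Classification.C}
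Let $F$ be normal and even. If $\B(\H)$ is an object and $\R \subseteq \B(\H)$ is a subobject, then $F(\R)$ is the relative commutant of $J(\R')$ in $F(\B(\H))$.
\end{lemma}

\begin{proof}
Note that $\R' \subseteq \B(\H)^c$. Let $U$ be the unitary group of $\R'$, and let
\[
w = \sum_{u \in U} u \otimes e_{uu} \in (\B(\H) \stensor \B(\ell^2(U)))^c.
\]
By the double commutant theorem, $\R$ is the equalizer of $x \mapsto x \otimes 1$ and $x \mapsto w(x \otimes 1)w^*$. By Lemmas \ref{Left.F} and \ref{Classification.B}, $F$ takes these morphisms to $x \mapsto x \otimes 1$ and $x \mapsto J(w)(x \otimes 1)J(w)^*$, where $J(w) = \sum_u J(u) \otimes e_{uu}$. Their equalizer is the relative commutant of $J(U)$.
\end{proof}

\begin{proposition}\label{Classification.D}
The assignment $F \mapsto (J_{\B(\K)} \colon \A' \to F(\B(\K)))$ is an equivalence from the category of normal even functors to $\Wstar_{\A'}$. It takes $- \stensor_\A \N$ to $\N$.
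\end{proposition}

\begin{proof}
The last claim is Lemma \ref{Fiber.C}, and it shows that the assignment is essentially surjective. Let $F$ and $G$ be normal and even, and let $\gamma \colon F(\B(\K)) \to G(\B(\K))$ be a morphism that intertwines the two maps $J_{\B(\K)}$. We must show that $\gamma$ extends uniquely to a natural transformation.

Define a \emph{chart} of an object $\R$ to be a normal $*$-homomorphism $j \colon \R \to \B(\K \otimes \L)$, not necessarily unital, such that $j(\iota(a)r) = (a \otimes 1)j(r)$. Every representation of $\A$ is a reduced amplification, so every object has an injective chart. For a chart $j$, the projection $p = j(1)$ lies in $\A' \stensor \B(\L)$, and
\[
\tilde j(r,a) = j(r) + (a \otimes 1)(1-p)
\]
is a morphism $\R \oplus \A \to \B(\K \otimes \L)$. Using Lemma \ref{Classification.B}, we define
\[
F(j) \colon F(\R) \to F(\B(\K)) \stensor \B(\L), \qquad F(j)(x) = F(\tilde j)(x,0).
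\]
We need three properties of this construction, which also hold for $G$.

First, $F(j \circ \pi) = F(j) \circ F(\pi)$ for each morphism $\pi$ into $\R$.

Second, if $j$ and $k$ are charts of $\R$ on $\K \otimes \L$ and $\K \otimes \L'$, then $F(j \oplus k)(x)$ is the block diagonal matrix $F(j)(x) \oplus F(k)(x)$. Indeed, the morphism associated to $j \oplus k$ is $(\tilde j, \tilde k)$ followed by the block diagonal inclusion
\[
\B(\K \otimes \L) \oplus \B(\K \otimes \L') \subseteq \B(\K \otimes (\L \oplus \L')).
\]
By the naturality of $J$, the isomorphisms of Lemma \ref{Classification.B} identify the image of this inclusion under $F$ with the corresponding block diagonal inclusion.

Third, suppose that $j$ is injective. Then $F(j)$ is obtained by applying $F$ to the injective morphism $j \colon \R \to \B(\K \otimes \L)_p$, so it is injective. Let $j(\R)' \subseteq \A' \stensor \B(\L)$ denote the commutant of $j(\R)$ on $p(\K \otimes \L)$, and put $\theta = J_{\B(\K)} \stensor 1$. By Lemmas \ref{Left.F}, \ref{Classification.B} and \ref{Classification.C}, the range of $F(j)$ is
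\[
\{x \in F(\B(\K)) \stensor \B(\L) \mid x = \theta(p)\,x\,\theta(p), \text{ and } x \text{ commutes with } \theta(j(\R)')\}.
\]

By the third property, if $j$ is injective, then $\gamma \stensor 1$ maps the range of $F(j)$ into the range of $G(j)$, and preserves its unit. So there is a unique morphism $\gamma^j \colon F(\R) \to G(\R)$ with $G(j) \circ \gamma^j = (\gamma \stensor 1) \circ F(j)$. Let $k$ be any chart of $\R$. Then $j \oplus k$ is injective, and we may compare the diagonal blocks in the equation that defines $\gamma^{j \oplus k}$. The first block shows that $\gamma^{j \oplus k} = \gamma^j$, and the second then shows that
\begin{equation}\label{chart}
G(k) \circ \gamma^j = (\gamma \stensor 1) \circ F(k).
\end{equation}
Taking $k$ to be injective, we see that $\gamma_\R = \gamma^j$ does not depend on $j$. If $\pi \colon \R \to \S$ is a morphism and $k$ is an injective chart of $\S$, then \eqref{chart} gives
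\[
G(k) \circ G(\pi) \circ \gamma_\R = (\gamma \stensor 1) \circ F(k \circ \pi) = G(k) \circ \gamma_\S \circ F(\pi).
\]
So $\gamma_\R$ is natural in $\R$. The identity chart shows that $\gamma_{\B(\K)} = \gamma$.

Finally, let $\eta$ be any natural transformation with $\eta_{\B(\K)} = \gamma$. It preserves $J$, so $\eta_{\B(\K \otimes \L)} = \gamma \stensor 1$. Its naturality with respect to $\tilde j$ gives $G(j) \circ \eta_\R = (\gamma \stensor 1) \circ F(j)$, so $\eta_\R = \gamma_\R$.
\end{proof}

\begin{corollary}\label{Classification.E}
Every normal left exact functor $F \colon \Wstar_\A \to \Wstar$ is naturally isomorphic to $(- \stensor_\A \N_+) \oplus (- \stensor_\A \N_-)\op$ for some $\N_+$ and $\N_-$, and therefore has a left adjoint.
\end{corollary}

\begin{proof}
Write $F = F_+ \oplus F_-\op$ as in Proposition \ref{Left.E}. Both $F_+$ and $F_-$ are normal, so Propositions \ref{Classification.D} and \ref{Fiber.D} apply.
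\end{proof}

\begin{proof}[Proof of Theorems \ref{Introduction.A} and \ref{Introduction.B}]
A functor with a left adjoint preserves small limits. A functor that preserves small limits is normal by Lemma \ref{Classification.A}, so it has the stated form by Corollary \ref{Classification.E}. A functor of that form has a left adjoint by Proposition \ref{Fiber.D}. The equivalence of categories is obtained by combining Propositions \ref{Left.E} and \ref{Classification.D}. This proves Theorem \ref{Introduction.B}.

For $\A = \CC$, we obtain the equivalence and the uniqueness in Theorem \ref{Introduction.A}. The formula for the left adjoint follows from the natural bijections
\begin{align*}
\Hom(\M, F(\R)) &\cong \Hom(\M, \R \stensor \N_+) \times \Hom(\M\op, \R \stensor \N_-)\\
&\cong \Hom(\M^{\ast \N_+} \ast (\M\op)^{\ast \N_-}, \R). \qedhere
\end{align*}
\end{proof}

\section{Closed Monoidal Structures}\label{Closed}

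From now on, $\A = \CC$. We first observe that the spatial tensor product has no natural symmetries.

\begin{lemma}\label{Closed.A}
For each $n \geq 1$, the only natural endomorphism of the functor $(\R_1, \ldots, \R_n) \mapsto \R_1 \stensor \cdots \stensor \R_n$ is the identity.
\end{lemma}

\begin{proof}
For the identity functor we have $\hat p = p$, so a natural endomorphism fixes all projections by Lemma \ref{Left.A}(1). This is the case $n = 1$. In general, naturality with respect to the morphisms $\CC \to \R_j$, for $j \neq i$, shows that a natural endomorphism restricts to a natural endomorphism of the factor $\R_i$. These factors generate the tensor product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Introduction.C}]
By the equivalence of categories in Theorem \ref{Introduction.B}, there are functors $G_+, G_- \colon \Wstar \to \Wstar$ such that
\[
\R \boxtimes \N \cong (\R \stensor G_+(\N)) \oplus (\R \stensor G_-(\N))\op,
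\]
naturally in both variables. Let $\mathcal I$ be the unit of $\boxtimes$. The algebra $\mathcal I \boxtimes \CC \cong \CC$ is one-dimensional, so this formula forces $\mathcal I \cong \CC$. Thus $- \boxtimes \CC$ is isomorphic to the identity functor, and $G_-(\CC) = 0$ by the uniqueness in Theorem \ref{Introduction.A}. For each $\N$ there is a unital morphism $G_-(\CC) \to G_-(\N)$, so $G_-(\N) = 0$. It follows that $G_+(\N) \cong \CC \boxtimes \N \cong \N$ naturally in $\N$, and hence that $\boxtimes$ is naturally isomorphic to $\stensor$.

Two such isomorphisms differ by a natural automorphism of $\stensor$. Likewise, when we transport the associator, the unitors, or a braiding of $\boxtimes$ to $\stensor$, the result differs from the usual map by a natural automorphism of an iterated tensor product. All these automorphisms are trivial by Lemma \ref{Closed.A}.
\end{proof}

\begin{corollary}
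Up to natural isomorphism, $\Wstar$ has exactly two autoequivalences: the identity and $\R \mapsto \R\op$.
\end{corollary}

\begin{proof}
An autoequivalence $F$ has a left adjoint and preserves the initial object. So in Theorem \ref{Introduction.A}, $\N_+ \oplus \N_-\op \cong F(\CC) \cong \CC$, and $(\N_+, \N_-)$ is $(\CC, 0)$ or $(0, \CC)$. These two functors are not isomorphic, by the uniqueness of $\N_+$ and $\N_-$.
\end{proof}

Kornell's negative results say that $- \ast \CC^2$ and $- \ctensor L^\infty(\mathbb T)$ have no left adjoints \cite[Theorems 5.8 and 6.4]{Kornell}. Here the categorical tensor product $\R \ctensor \N$ is the universal $W^*$-algebra that receives morphisms from $\R$ and $\N$ with commuting images. We can now decide every case.

\begin{corollary}
The functor $- \ast \N$ has a left adjoint iff $\dim \N \leq 1$. The functor $- \ctensor \N$ has a left adjoint iff $\N$ is a direct sum of type $\mathrm I$ factors.
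\end{corollary}

\begin{proof}
Let $F$ be either functor. The canonical natural transformation $F(\R) \to \R \stensor \N$ is an isomorphism at $\R = \CC$. If $F$ has a left adjoint, then by Theorem \ref{Introduction.B} this transformation is induced by a pair of morphisms, whose direct sum is its component at $\CC$. So $F$ has a left adjoint iff the transformation is an isomorphism at every $\R$.

For the free product, this holds if $\dim \N \leq 1$. Conversely, taking $\R = \B(\H) \supseteq \N$, it implies that $\N$ commutes with $\B(\H)$, so $\dim \N \leq 1$. For the categorical tensor product, Wiersma proved that $\R \ctensor \N \to \R \stensor \N$ is an isomorphism for all $\R$ iff $\N$ is a direct sum of type I factors \cite[Section 4]{Wiersma}; he calls $\ctensor$ the maximal weak* tensor product.
\end{proof}

\section{Finite Limits and the Measure Problem}\label{Measure}

Infinite limits were used only to show that $J$ is completely additive. Countable additivity comes from finite limits alone.

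\begin{lemma}\label{Measure.A}
If $F \colon \Wstar \to \Wstar$ is left exact, then $\sum_n \hat e_n = 1$ in $F(\ell^\infty(\ZZ))$.
\end{lemma}

\begin{proof}
The subalgebra $\CC \subseteq \ell^\infty(\ZZ)$ is the equalizer of the shift $\tau$ and the identity. The projection $r = 1 - \sum_n \hat e_n$ is fixed by $F(\tau)$, so $r \in F(\CC)$. Let $\delta \colon \ell^\infty(\ZZ) \to \CC$ be evaluation at $0$. Then $F(\delta)$ is the identity on $F(\CC)$, and $F(\delta)(\hat e_0) = 1$. Since $r \leq 1 - \hat e_0$, we conclude that $r = F(\delta)(r) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Introduction.D}]
Suppose that there is no real-valued measurable cardinal. Let $F$ be left exact, let $X$ be a set, and let $\omega$ be a state on $F(\ell^\infty(X))$. Each countable partition of $X$ gives a morphism $\ell^\infty(\ZZ) \to \ell^\infty(X)$. So by Lemma \ref{Measure.A}, $Y \mapsto \omega(\hat 1_Y)$ is a countably additive probability measure on all subsets of $X$. By assumption, it vanishes off the countable set of points of positive mass. Thus $\omega(\sum_x \hat e_x) = 1$ for every $\omega$, and $\sum_x \hat e_x = 1$. By Lemma \ref{Classification.A} and Corollary \ref{Classification.E}, $F$ has a left adjoint.

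Conversely, let $\nu$ be a countably additive probability measure on all subsets of $X$ that vanishes on singletons. For a Banach space $E$, let $\Lambda(E)$ be the space of \emph{all} functions $f \colon X \to E$ with $\int \|f(t)\| \, d\nu(t) < \infty$, modulo null functions. It is a Banach space by the usual argument, and $\Lambda$ acts pointwise on bounded operators. For a $W^*$-algebra $\R$, the pairing
\[
\langle f, r \rangle = \int f(t)(r(t)) \, d\nu(t)
\]
embeds $\Lambda(\R_*)$ isometrically in the dual of the $C^*$-algebra $\ell^\infty(X,\R)$. The image is invariant under left and right multiplication. Hence $F(\R) = \Lambda(\R_*)^*$ is a direct summand of $\ell^\infty(X,\R)^{**}$ \cite[Theorem III.2.7]{Takesaki}, and so is a $W^*$-algebra in which the image of $\ell^\infty(X,\R)$ is $w^*$-dense. For a morphism $\pi$, the map $F(\pi) = \Lambda(\pi_*)^*$ is $w^*$-continuous and acts pointwise by $\pi$ on this dense subalgebra, so it is a morphism. The functor $F$ evidently preserves finite direct sums, including the empty one.

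Let $\R_0$ be the equalizer of $\pi, \rho \colon \R \to \S$. The restriction map $q \colon \R_* \to (\R_0)_*$ is a metric quotient map, whose kernel is the closure of the range of $d = \pi_* - \rho_*$. Lifting pointwise, we see that $\Lambda(q)$ is surjective, with kernel $\Lambda(\ker q)$. Given $f \in \Lambda(\ker q)$ and $\epsilon > 0$, choose $g(t) \in \S_*$ with $\|f(t) - d(g(t))\| < \epsilon$ for each $t$. Let $g_n$ equal $g$ where $\|g\| \leq n$, and $0$ elsewhere. Then $g_n \in \Lambda(\S_*)$, and
\[
\|f - \Lambda(d)(g_n)\| \leq \epsilon + \int_{\|g\| > n} \|f(t)\| \, d\nu(t) \longrightarrow \epsilon,
\]
by countable additivity. So the range of $\Lambda(d)$ is dense in the kernel of $\Lambda(q)$. Taking duals, we find that $F(\R_0)$ is the equalizer of $F(\pi)$ and $F(\rho)$. Thus $F$ is left exact.

Now let $\R = \ell^\infty(X)$. The function that takes $t \in X$ to evaluation at $t$ is an element of $\Lambda(\R_*)$, and it is a state on $F(\R)$. The projection $\hat e_x$ is represented by the constant function with value $e_x$, so this state takes the value $\nu(\{x\}) = 0$ on it. Hence $\sum_x \hat e_x \neq 1$. So $F$ does not preserve the product $\ell^\infty(X)$, and it has no left adjoint.
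\end{proof}

\section{Completely Positive Maps from Pure States}\label{Pure}

To prove Theorem \ref{Introduction.E}, we begin with the dilation that is provided by Kornell's theorem. We then conjugate it so that a single projection of $\M$ takes a prescribed form. That form is a variant of the Halmos dilation \cite{Halmos}. The \emph{slices} of $x \in \B(\L) \stensor \N$ are the operators $(1 \stensor \omega)(x)$, for $\omega \in \N_*$.

\begin{lemma}\label{Pure.A}
Let $\dim \N \geq 2$, and let $a \in \N$ be a positive contraction that is not a projection. There is a projection $P \in M_2(\CC) \otimes \N$, with upper left entry $a$, whose slices generate $M_2(\CC)$ as a unital algebra.
\end{lemma}

\begin{proof}
Let $b = (a - a^2)^{1/2} \neq 0$. For each unitary $v \in \N$ that commutes with $a$, the matrix
\[
P = \begin{pmatrix} a & bv \\ bv^* & 1-a \end{pmatrix}
\]
is a projection.

If $a$ is not a scalar, take $v = 1$. The elements $a - \frac12$ and $b$ are linearly independent. Indeed, if $a - \frac12 = cb$, then $c$ is real and $\frac14 = (a - \frac12)^2 + b^2 = (1 + c^2)b^2$, so $b$ and $a$ are scalars. Hence, up to adding scalars, the slices of $P$ include $e_{11} - e_{22}$ and $e_{12} + e_{21}$. These generate $M_2(\CC)$.

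If $a$ is a scalar, choose a projection $f \neq 0, 1$ in $\N$, and take $v = f + i(1-f)$. Slicing by states supported on $f$ and on $1-f$, we obtain two rank-one projections with upper right entries $b$ and $ib$. They are neither equal nor complementary, so they generate $M_2(\CC)$.
\end{proof}

\begin{lemma}\label{Pure.B}
Let $E$, $P_1$ and $P_2$ be projections in a $W^*$-algebra, with $EP_1E = EP_2E$. Suppose that there are projections $Q \sim 1$ and $Q' \sim 1$, both orthogonal to $E$, such that $Q \leq P_i$ and $Q' \leq 1 - P_i$ for $i = 1,2$. Then there is a unitary $w$ such that $wP_1w^* = P_2$ and $wE = E$.
\end{lemma}

\begin{proof}
The operators $P_1E$ and $P_2E$ have the same absolute value $h$. Let $P_iE = v_ih$ be their polar decompositions, so that $v_1^*v_1 = v_2^*v_2$. Since $QP_iE = QE = 0$, we have $Q \leq P_i - v_iv_i^*$. By the Schr\"oder--Bernstein theorem for projections, $P_i - v_iv_i^* \sim 1$. Hence $v_2v_1^*$ extends to a partial isometry $w'$ from $P_1$ onto $P_2$, and $w'P_1E = P_2E$. In the same way, we obtain a partial isometry $w''$ from $1 - P_1$ onto $1 - P_2$ with $w''(1 - P_1)E = (1 - P_2)E$. Take $w = w' + w''$.
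\end{proof}

\begin{proof}[Proof of Theorem \ref{Introduction.E}]
If $\psi$ is a morphism, then the universal property of $\M^{\ast \N}$ provides a normal character that induces $\psi$, and characters are pure. Assume that $\psi$ is not a morphism. Then $\N \neq 0$, so $\dim \N \geq 2$.

By \cite[Theorem 1.2]{Kornell}, some state on $\M^{\ast \N}$ induces $\psi$. Its GNS representation yields a morphism $\pi_0 \colon \M \to \B(\L_0) \stensor \N$ and a unit vector $\xi \in \L_0$ such that $\psi = (\omega_\xi \stensor 1) \circ \pi_0$, where $\omega_\xi$ is the vector state of $\xi$. Let $E = \xi\xi^* \otimes 1$, where $\xi\xi^*$ is the projection onto $\CC\xi$. Since $\psi$ is not multiplicative, $E$ fails to commute with $\pi_0(p)$ for some projection $p \in \M$. It follows that $a = \psi(p)$ is not a projection, that $p \neq 0, 1$, and that $\dim \L_0 \geq 2$.

Choose a representation $\sigma$ of $\M$ on a space $\L_1$ such that $\sigma(p)$ and $\sigma(1-p)$ both have the same infinite rank $\kappa \geq \dim \L_0$. A large multiple of any faithful representation will do. Put $\L = \L_0 \oplus \L_1$, and define
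\[
\pi_1 \colon \M \to \B(\L) \stensor \N, \qquad \pi_1(m) = \pi_0(m) \oplus (\sigma(m) \otimes 1).
\]
Choose a two-dimensional subspace $\V \subseteq \L_0$ with an orthonormal basis whose first vector is $\xi$. Let $P \in \B(\V) \otimes \N$ be given by Lemma \ref{Pure.A}. Relative to $\L = \V \oplus (\L_0 \ominus \V) \oplus \L_1$, set
\[
P_1 = \pi_1(p), \qquad P_2 = P \oplus 0 \oplus (\sigma(p) \otimes 1).
\]
Then $EP_1E = \xi\xi^* \otimes a = EP_2E$. So Lemma \ref{Pure.B} applies in $\B(\L) \stensor \N$, with $Q = \sigma(p) \otimes 1$ and $Q' = \sigma(1-p) \otimes 1$. Let $w$ be the resulting unitary, and let $\pi = \Ad w \circ \pi_1$. Then $\pi(p) = P_2$. Since $w^*E = E$, we still have $\psi = (\omega_\xi \stensor 1) \circ \pi$.

Let $\rho \colon \M^{\ast \N} \to \B(\L)$ be the morphism with $\pi = (\rho \stensor 1) \circ \varepsilon$. The state $\mu = \omega_\xi \circ \rho$ satisfies $\psi = (\mu \stensor 1) \circ \varepsilon$, and it remains to show that $\mu$ is pure. The von Neumann algebra $\S = \rho(\M^{\ast \N})$ contains the slices of $P_2$. Let $\S_0 \subseteq \S$ be the unital algebra that they generate. It leaves $\V$ and $\V^\perp$ invariant. Its restriction to $\V$ is $\B(\V)$, and its restriction to $\V^\perp$ is commutative. The ideal of $\S_0$ generated by commutators is therefore $\B(\V) \oplus 0$. In particular, $\xi\xi^* \in \S$. Thus $\omega_\xi$ is supported on a minimal projection of $\S$, and so it is pure on $\S$. Since $\rho$ maps onto $\S$, the state $\mu$ is pure.
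\end{proof}

\end{document}
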